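\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand \lra {\longrightarrow}
\newcommand \hra {\hookrightarrow}
\newcommand \ZZ {{\mathbb Z}}
\newcommand \QQ {{\mathbb Q}}
\newcommand \CC {{\mathbb C}}
\newcommand \Spec {{\rm Spec}}
\newcommand \Pic {{\rm Pic}}
\newcommand \reg {{\rm reg}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Abel-Jacobi kernels and integration over cycles]
{\bf Detecting elements in the Abel-Jacobi kernels by integration over cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We give a short proof of the theorem of Gorchinskiy and Guletski\u\i\ on non-trivial elements in the Abel-Jacobi kernels, detecting these elements by one integral, without resolution of singularities, motivic factorization or cohomology of open varieties.
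\end{abstract}

\maketitle

\section{Introduction}
\label{s-intro}

An algebraic cycle on a smooth projective complex variety has two classical invariants: its cohomology class and, if that class is zero, its image in the intermediate Jacobian. The cycle classes missed by both invariants form the Abel-Jacobi kernel. Mumford discovered that this kernel is very large for a surface with a non-zero holomorphic $2$-form, \cite{Mumford}. On the other hand, Bloch and Beilinson predict that it is torsion over $\bar \QQ $, so that one looks for its elements over transcendental extensions. On surfaces, examples in transcendence degree one were found by Schoen, \cite{Schoen}, and by Green, Griffiths and Paranjape, \cite{GGP}. Starting from the invariants introduced in \cite{GreenGriffiths}, Gorchinskiy and Guletski\u\i\ obtained a construction which works in arbitrary codimension. Their main result, \cite[Theorem 12]{GG}, which is Theorem \ref{maintheorem} below, can be put as follows:

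\medskip

\begin{itemize}
\item[]{}
{\it Suppose that a correspondence $\alpha $ from a $d$-dimensional variety $S$ to a variety $X$, both smooth and projective, does not annihilate $H^{i,d}(S)$ for some $i\leq d-2$. Remove from $\alpha $ its degree part and its Albanese part. Then its generic fibre minus any closed fibre is a non-zero element in the Abel-Jacobi kernel of $X$ over the function field of $S$.}
\end{itemize}

\medskip

The substance of the theorem is the non-vanishing. The usual way to prove such a statement is due to Bloch and Srinivas, see \cite{Bloch}, \cite{BlochSrinivas} and \cite[Chapter 10]{Voisin2}. A correspondence with trivial generic fibre is supported over a divisor $D\subset S$. One resolves the singularities of $D$, lifts the correspondence to the resolution, and factors its action through a variety of smaller dimension. This is done in \cite{GG} in terms of Chow motives. Another way is to restrict the correspondence to $(S\smallsetminus D)\times X$. Then one needs either mixed Hodge theory, as in \cite{Kerr}, or cycle classes in the Hodge cohomology of non-complete varieties, cf.\ \cite{ESV}. Chatzistamatiou and R\"ulling prove the relevant vanishing without resolution, in any characteristic, by means of Hodge cohomology with supports and Grothendieck duality, \cite[Section 3]{CR}.

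Our point is that the theorem needs none of these tools. They serve to control a cohomology class along a singular divisor. We keep instead a differential form $u$ of type $(i,d)$ representing the class. If a subvariety in $S\times X$ does not dominate $S$, then $u$ restricts to zero at each of its smooth points, and the singular points do not contribute to an integral. Therefore, for a closed form $v$ on $X$, the rule
  $$
  W\longmapsto \int _{\overline W}u\wedge v\; ,
  $$
where $\overline W$ is the Zariski closure in $S\times X$, is a linear functional on the Chow group of the generic fibre. Its value on the cycle class in question is $\int _X\alpha _*[u]\cup [v]$, which is non-zero for suitable $u$ and $v$ by Poincar\'e duality.

The closest antecedents of this argument are the following. Spreading out a rational equivalence is Bloch's idea, and the numbers we compute express the Hodge components of a spread studied by Green and Griffiths, cf.\ \cite[Remark 14]{GG}. Testing families of zero-cycles against forms goes back to Mumford; in \cite[Remark 2.1]{Kerr} the forms are pulled back to desingularizations of the components of the spread and pushed forward as currents. Vanishing of a form on a subvariety for reasons of type is classical. What we contribute is the direct route from this pointwise vanishing to the theorem, on which no auxiliary variety, trace map or further cohomology theory has to be constructed. That the class lies in the Abel-Jacobi kernel is deduced from functoriality, as in \cite{GG}. Here one identity suffices, and the equivalences proved in Lemma 6 and Propositions 9 and 10 of loc.\ cit.\ are not required. No result of \cite{GG} is used below.

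The plan is this. The functional is constructed in Section \ref{integration}. In Section \ref{AJK} we recall the Abel-Jacobi kernels and give a condition for a generic fibre to lie in them. The theorem is proved in Section \ref{mainresult}. In Section \ref{someexamples} we evaluate the functional for surfaces and for powers of the Poincar\'e bundle.

\section{Integration over cycles}
\label{integration}

Throughout the paper, $k$ is an algebraically closed subfield of $\CC $, and $S$ and $X$ are irreducible smooth projective varieties over $k$ of dimensions $d$ and $n$. We write $\eta $ for the generic point of $S$, and $K=k(S)$. Chow groups have coefficients in $\QQ $, and subvarieties are closed and irreducible. Betti cohomology and differential forms are those of the manifolds of complex points. Forms are of class $C^{\infty }$, and a form on $S$ or $X$ keeps its name after being pulled back to $S\times X$. By the Hodge decomposition, $H^{a,b}$ is identified with the space of classes of closed forms of type $(a,b)$.

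A correspondence $\beta \in CH^p(S\times X)$ has a fibre $\beta _x\in CH^p(X)$ at each closed point $x\in S$, and a generic fibre $\beta _{\eta }\in CH^p(X_K)$. It acts on cohomology by
  $$
  \beta _*(h)={p_X}_*(cl(\beta )\cup p_S^*h)\; ,
  $$
where $p_S$ and $p_X$ are the projections, and similarly on Chow groups.

Recall the description of the cycle class by integration. If $Z$ is an $m$-dimensional subvariety in a smooth projective variety $Y$, and $\omega $ is a closed $2m$-form on $Y$, then the integral of $\omega $ over the smooth locus $Z_{\reg }(\CC )$ converges and is equal to $\int _Ycl(Z)\cup [\omega ]$, see \cite{Lelong} and \cite[Chapter 0, Sections 2 and 4]{GH}. We denote it by $\int _Z\omega $ and extend it to cycles by linearity. A cycle rationally equivalent to zero has class zero, \cite[Section 19.1]{Fulton}. Neither fact depends on resolution of singularities.

\begin{lemma}
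\label{lemma-type}
Let $u$ be a form of type $(i,d)$ on $S$, and let $Z\subset S\times X$ be a subvariety which does not dominate $S$. Then $u$ restricts to zero on $Z_{\reg }(\CC )$.
\end{lemma}

\begin{proof}
The image of $Z_{\reg }(\CC )\to S(\CC )$ has empty interior, so this map is nowhere a submersion. Hence, for local holomorphic coordinates $s_1,\dots ,s_d$ on $S$, the form $ds_1\wedge \dots \wedge ds_d$ restricts to zero on $Z_{\reg }(\CC )$. So does its conjugate, and locally $u$ is a multiple of the conjugate.
\end{proof}

\begin{proposition}
\label{functional}
Let $u$ be a closed form of type $(i,d)$ on $S$, and let $v$ be a closed form on $X$ with $\deg u+\deg v=2(d+n-p)$. Then there is a $\QQ $-linear map
  $$
  I_{u,v}:CH^p(X_K)\lra \CC \; ,
  $$
such that, for every $\beta \in CH^p(S\times X)$,
  $$
  I_{u,v}(\beta _{\eta })=\int _{S\times X}cl(\beta )\cup [u\wedge v]=
  \int _X\beta _*[u]\cup [v]\; .
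  $$
\end{proposition}

\begin{proof}
The points of the scheme $X_K$ are the points of $S\times X$ over $\eta $, with the same local rings. Thus, taking the closure $W\mapsto \overline W$ identifies subvarieties in $X_K$ with subvarieties in $S\times X$ dominating $S$, and it preserves codimensions and function fields. Define $I_{u,v}$ on codimension $p$ cycles by $I_{u,v}(W)=\int _{\overline W}u\wedge v$.

Let $\Gamma $ be a codimension $p$ cycle on $S\times X$. It differs from the closure of $\Gamma _{\eta }$ only by components which do not dominate $S$. By Lemma \ref{lemma-type},
  \begin{equation}
  \label{key}
  I_{u,v}(\Gamma _{\eta })=\int _{\Gamma }u\wedge v=
  \int _{S\times X}cl(\Gamma )\cup [u\wedge v]\; .
  \end{equation}
The divisor of a rational function on a codimension $p-1$ subvariety $V\subset X_K$ is $\Gamma _{\eta }$, where $\Gamma $ is the divisor of the same function on $\overline V$. As $cl(\Gamma )=0$, formula (\ref{key}) shows that $I_{u,v}$ descends to $CH^p(X_K)$. Applied to a representative of $\beta $, it gives the first equality in the statement. The second one is the projection formula.
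\end{proof}

\section{Abel-Jacobi kernels}
\label{AJK}

The rational Abel-Jacobi map $AJ$ is defined on homologically trivial classes in $CH^p(X_{\CC })$ and takes values in the group
  $$
  J^{2p-1}(X)_{\QQ }=H^{2p-1}(X,\CC )/(H^{2p-1}(X,\QQ )+F^pH^{2p-1}(X,\CC ))\; .
  $$
Its kernel is denoted by $T^p(X_{\CC })$. As in \cite{GG}, the Abel-Jacobi kernel $T^p(X_K)$ consists of those $\zeta \in CH^p(X_K)$ whose $l$-adic class on $X_{\bar K}$ is zero, and for which $\sigma ^*\zeta \in T^p(X_{\CC })$ for every embedding $\sigma :K\hra \CC $ over $k$.

We use the standard functoriality of these invariants. Betti and $l$-adic cycle classes commute with the action of correspondences. For $\beta \in CH^p(S\times X)$ and a zero-cycle $z$ of degree zero on $S_{\CC }$, one has
  \begin{equation}
  \label{funct}
  AJ((\beta _{\CC })_*z)=\beta _*AJ(z)\; ,
  \end{equation}
where $\beta _*:J^{2d-1}(S)_{\QQ }\to J^{2p-1}(X)_{\QQ }$ is induced by the action of $\beta $ on $H^{2d-1}(S,\CC )$, see \cite[Theorem 12.17]{Voisin1} or \cite[Section 7]{EV}.

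\begin{lemma}
\label{lemma-kernel}
Suppose that $\beta \in CH^p(S\times X)$ annihilates $H^{2d-1}(S,\CC )$, and that $\beta _x=0$ for some closed point $x\in S$. Then $\beta _{\eta }\in T^p(X_K)$.
\end{lemma}

\begin{proof}
An embedding $\sigma $ of $K$ into an algebraically closed field $L$ over $k$ defines a point $s:\Spec (L)\to \Spec (K)\to S$. We have
  $$
  \sigma ^*\beta _{\eta }=(\beta _L)_s=(\beta _L)_*([s]-[x])\; .
  $$
Indeed, the first two terms are both the pull-back of $\beta $ along $s\times {\rm id}_X:X_L\to S\times X$, and the second equality holds because $\beta _x=0$. The zero-cycle $[s]-[x]$ has degree zero, so it is homologically trivial, and hence so is $\sigma ^*\beta _{\eta }$. For $L=\bar K$ this is the $l$-adic condition. For $L=\CC $, formula (\ref{funct}) gives in addition
  $$
  AJ(\sigma ^*\beta _{\eta })=\beta _*AJ([s]-[x])=0\; ,
  $$
since $\beta $ annihilates $H^{2d-1}(S,\CC )$.
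\end{proof}

\section{Main result}
\label{mainresult}

The statement involves two correspondences in $CH^d(S\times S)$: the projector $\pi _{2d}=[S\times o]$, where $o$ is a fixed closed point, and Murre's Albanese projector $\pi _{2d-1}$, see \cite{Murre} and \cite[Section 4]{Scholl}. All we need to know is that they act on $H^*(S,\CC )$ as the projections onto the summands of degree $2d$ and $2d-1$, respectively. For $\alpha \in CH^p(S\times X)$ and a closed point $x\in S$, put, following \cite{GG},
  $$
  \alpha '=\alpha \circ ([\Delta ]-\pi _{2d-1}-\pi _{2d})
  \qquad \hbox{and}\qquad
  \alpha '(x)=\alpha '-[S]\times \alpha '_x\; ,
  $$
where $\Delta $ is the diagonal of $S$.

\begin{theorem}[Gorchinskiy--Guletski\u\i ]
\label{maintheorem}
Let $\alpha \in CH^p(S\times X)$, and assume that the map
  $$
  \alpha _*:H^{i,d}(S)\lra H^{i+p-d,p}(X)
  $$
is non-zero for some $i\leq d-2$. Then $\alpha '(x)_{\eta }$ is a non-zero element of $T^p(X_K)$ for every closed point $x\in S$.
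\end{theorem}

\begin{proof}
Put $\beta =\alpha '(x)$, so that $\beta _x=0$. The correspondence $[S]\times \alpha '_x$ sends a class $h$ to $(\int _Sh)\cdot cl(\alpha '_x)$, which is zero if $\deg h<2d$. Therefore, $\beta $ annihilates $H^{2d-1}(S,\CC )$ and acts as $\alpha $ in all degrees up to $2d-2$. By Lemma \ref{lemma-kernel}, the class $\beta _{\eta }$ lies in $T^p(X_K)$.

Choose a closed form $u$ of type $(i,d)$ with $\alpha _*[u]\neq 0$. By Poincar\'e duality, there is a closed form $v$ on $X$, of degree $2n-2p+d-i$, with $\int _X\alpha _*[u]\cup [v]=1$. Since $i+d\leq 2d-2$, Proposition \ref{functional} gives
  $$
  I_{u,v}(\beta _{\eta })=\int _X\beta _*[u]\cup [v]=\int _X\alpha _*[u]\cup [v]=1\; .
  $$
Hence $\beta _{\eta }\neq 0$.
\end{proof}

In the introduction to \cite{GG} the result is phrased over $\CC $. This version follows by Bloch's specialization argument, \cite[Appendix to Lecture 1]{Bloch}, which we recall.

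\begin{corollary}
\label{complex}
Under the assumptions of Theorem \ref{maintheorem}, let $\zeta =\alpha '(x)_{\eta }$. Then $\sigma ^*\zeta $ is a non-zero element of $T^p(X_{\CC })$ for every embedding $\sigma :K\hra \CC $ over $k$.
\end{corollary}

\begin{proof}
Suppose $\sigma ^*\zeta =0$. A rational equivalence involves finitely many subvarieties and functions, so $\zeta $ vanishes already over the function field of some smooth variety $B$ over $K$. After shrinking $B$, the pull-back of $\zeta $ to $B\times _KX_K$ is zero. Restricting it to the fibre over a closed point $b\in B$ and pushing forward to $X_K$, we get $[K(b):K]\cdot \zeta =0$, contrary to Theorem \ref{maintheorem}.
\end{proof}

\begin{remark}
We have not assumed that an embedding of $K$ into $\CC $ over $k$ exists, so that the case $k=\CC $ is included. For any $k$, formula (\ref{funct}) shows that the fibres of $\alpha '(x)_{\CC }$ over all points of $S(\CC )$ lie in $T^p(X_{\CC })$.
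\end{remark}

\begin{remark}
Proposition \ref{functional} puts no bound on $i$. Together with Poincar\'e duality, it shows that $\beta _{\eta }\neq 0$ whenever $\beta $ acts non-trivially on some $H^{i,d}(S)$. This is \cite[Theorem 11]{GG}.
\end{remark}

\section{Some examples}
\label{someexamples}

In concrete cases the forms $u$ and $v$ can be written down, and the non-vanishing comes from positivity of an integral. For instance, let $S=X$ be a surface with a non-zero holomorphic $2$-form $\omega $, and let $\alpha =[\Delta ]$. Then
  $$
  I_{\bar \omega ,\omega }(\alpha '(x)_{\eta })=\int _X\bar \omega \wedge \omega >0\; .
  $$

In the same way one recovers the second construction of Gorchinskiy and Guletski\u\i , \cite[Theorem 16]{GG}. Let $S=\Pic ^0(X)$, so that $d=\dim H^{1,0}(X)$. Let $\lambda \in CH^1(S\times X)$ be the class of the Poincar\'e bundle, which is trivial on $0\times X$ and is normalized to be trivial on $S\times x_0$ for a closed point $x_0\in X$. Then $cl(\lambda )$ lies in $H^1(S)\otimes H^1(X)$. This tensor is non-degenerate: up to sign, it is the canonical identification $H_1(S,\ZZ )=H^1(X,\ZZ )$.

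\begin{proposition}
\label{oneforms}
Let $p\geq 2$. Then $(\lambda ^p)_{\eta }$ lies in $T^p(X_K)$. It is non-zero if $X$ carries holomorphic $1$-forms $\omega _1,\dots ,\omega _p$ with $\omega =\omega _1\wedge \dots \wedge \omega _p\neq 0$.
\end{proposition}

\begin{proof}
The class $cl(\lambda ^p)$ lies in $H^p(S)\otimes H^p(X)$, so that $\lambda ^p$ annihilates $H^{2d-1}(S,\CC )$. Its fibre at $0$ is zero, and Lemma \ref{lemma-kernel} gives the first assertion.

Complete the given forms to a basis $\omega _1,\dots ,\omega _d$ of holomorphic $1$-forms on $X$. Being real, non-degenerate and of type $(1,1)$, the class $cl(\lambda )$ is represented by
  $$
  \theta =\sum _{j=1}^d(a_j\wedge \bar \omega _j+\bar a_j\wedge \omega _j)\; ,
  $$
where $a_1,\dots ,a_d$ is a basis of holomorphic $1$-forms on $S$. Let $a=a_1\wedge \dots \wedge a_d$, let $\kappa $ be a K\"ahler form on $X$, and put
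  $$
  u=a_{p+1}\wedge \dots \wedge a_d\wedge \bar a\; ,\qquad
  v=\omega \wedge \kappa ^{n-p}\; .
  $$
The only summands of $\theta $ not killed by $u$ are $a_j\wedge \bar \omega _j$ with $j\leq p$. Hence,
  $$
  I_{u,v}((\lambda ^p)_{\eta })=\int _{S\times X}\theta ^p\wedge u\wedge v=
  \pm \, p!\int _Sa\wedge \bar a\cdot \int _X\omega \wedge \bar \omega \wedge \kappa ^{n-p}\; .
  $$
Up to non-zero constants, both integrands on the right are non-negative and not identically zero. Thus, $(\lambda ^p)_{\eta }\neq 0$.
\end{proof}

\end{document}
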